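\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cat}{\operatorname{cat}_0}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}
\begin{abstract}
Let $X$ be a simply-connected finite complex of dimension $n$ whose rational
loop space homology grows exponentially, with rate $\lambda$.
We show that $\lambda\geq 2^{1/(n-1)}$ if $X$ has rational category at most
two, with equality only for the rational homotopy type of $S^n\vee S^n$.
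This covers all $k$-connected complexes of dimension at most $3k+2$, and answers
a question of Bai, Liu, Liu and Yang, who treated the case $n=4$.
We prove the same inequality for coformal complexes whose homotopy Lie algebra
has non-zero Euler characteristic.
For an arbitrary complex, we obtain a weaker explicit bound which depends only
on $n$.
\end{abstract}
\title{\bf The smallest growth rate of loop space homology.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Loop space homology, rationally hyperbolic space, growth rate,
Lusternik-Schnirelmann category, graded Lie algebra}
\maketitle

\section{Introduction}
Throughout this paper, $X$ is a simply-connected finite CW-complex of dimension
at most $n$, with $n\geq 2$. Denote by
$$P_X(t):=\sum_{j\geq 0}\dim H_j(\Omega X;\Q)\,t^j$$
the Poincar\'e series of its based loop space. The {\it growth rate}
$\lambda_X$ is the inverse of the radius of convergence of $P_X$.
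The complex $X$ is {\it rationally hyperbolic} if $\pi_*(X)\otimes\Q$ is
infinite dimensional. By the work of F\'elix, Halperin and
Thomas~\cite{FH,FTradius,FHT}, this happens exactly when $\lambda_X>1$. The ranks
of the homotopy groups then grow at the rate $\lambda_X$ as
well~\cite{FHTasymptotic}.

How close to $1$ can $\lambda_X$ be?
Bai, Liu, Liu and Yang~\cite[Theorem 1.10]{BLLY} proved that a rationally
hyperbolic complex of dimension at most $4$ has $\lambda_X\geq 2^{1/3}$, and that
this value is attained. For $k$-connected complexes, they showed that the
critical dimension, in which growth rates of unbounded algebraic degree first
appear, is $2k+2$. They asked~\cite[Section 16]{BLLY} whether there is an
analogous sharp lower bound in this dimension for each $k>1$.

The wedge $S^n\vee S^n$ has Poincar\'e series $1/(1-2t^{n-1})$. So we propose the
following general form of their question.
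\begin{conjecture}\label{conj}
If $X$ is rationally hyperbolic then $\lambda_X\geq 2^{1/(n-1)}$. Equality holds
if and only if $X$ has the rational homotopy type of $S^n\vee S^n$.
\end{conjecture}
Denote by $\cat X$ the rational Lusternik-Schnirelmann category of $X$,
normalized so that spheres have category one. Our main result is
\begin{theor}(Theorem~\ref{main})
Conjecture~\ref{conj} holds, in every dimension $n$, for all complexes $X$ with
$\cat X\leq 2$.
\end{theor}
It answers the question of~\cite{BLLY} for $k$-connected complexes, in a larger
range of dimensions.
\begin{cor}(Corollary~\ref{connected})
Let $k\geq 1$ and $k+1\leq n\leq 3k+2$. The smallest growth rate of a rationally
hyperbolic $k$-connected complex of dimension at most $n$ is $2^{1/(n-1)}$.
In particular, in dimension $2k+2$ it is $2^{1/(2k+1)}$.
\end{cor}

In dimension $4$, all the relations of the Lie model are quadratic, in generators
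of degree one. The proof in~\cite{BLLY} combines the Golod-Shafarevich
inequality, the formula of L\"ofwall and Roos and the Poincar\'e-Birkhoff-Witt
theorem. We also use these tools, the second one in the general form due to
Lemaire and Anick. But for a complex of category two, the generators have
arbitrary degrees and the relations have arbitrary length. We need two more
arguments, and the Euler characteristic of the presentation decides which one
applies.

If this Euler characteristic is not zero, it has absolute value at least one,
since it is an integer. An inversion in a circle turns this into an upper bound
for a value of the Poincar\'e series (Proposition~\ref{inversion}). For
$S^n\vee S^n$, this upper bound is an equality.
If the Euler characteristic is zero, we map the Lie algebra onto a free Lie
algebra on one generator and study the abelianized kernel. When it is infinite
dimensional, we find a free algebra on two generators of small degree
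(Proposition~\ref{free}).

The first argument does not depend on the category. As a second application, we
obtain
\begin{theor}(Theorem~\ref{coformal})
Let $X$ be coformal and rationally hyperbolic. Then
$\lambda_X^{n-1}\geq 5^{1/5}$. If moreover the homotopy Lie algebra of $X$ has
non-zero Euler characteristic, then Conjecture~\ref{conj} holds for $X$.
\end{theor}
For a coformal complex, $\lambda_X$ is an algebraic integer of degree at most
$n-1$, of maximal modulus among its conjugates. So Dimitrov's
solution~\cite{Dimitrov} of the Schinzel-Zassenhaus conjecture already gives
$\lambda_X^{n-1}\geq 2^{1/4}=1.18\ldots$. Our constant is
$5^{1/5}=1.37\ldots$, and we do not use his theorem.

We have not been able to prove Conjecture~\ref{conj} for all complexes.
Without any hypothesis, we prove
\begin{theor}(Theorem~\ref{general})
Let $X$ be rationally hyperbolic and let $c=\cat X$. Then
$\lambda_X^{n-1}\geq 2^{1/(4c^2+20c+8)}$.
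\end{theor}
Since $c\leq n/2$, this is an explicit gap above $1$ in every dimension. For
bounded category, the resulting lower bound for $\log\lambda_X$ has the optimal
order $1/n$. The proof is a quantitative version of the original argument of
F\'elix and Halperin~\cite{FH}.

The opposite extremal problem is solved in~\cite{LLL}: for given rational Betti
numbers, the wedges of spheres have the largest growth rate.

\section{Loop space homology of two-cones}
Let $E$ be a graded vector space of finite type. We denote by $E_i$ its part of
degree $i$ and by $E(t):=\sum_i\dim E_i\,t^i$ its Hilbert series. For two power
series, $f\succeq g$ means that $f-g$ has non-negative coefficients. A series
with non-negative coefficients has a value in $[0,\infty]$ at every $t>0$.
Lie algebras are graded and follow the Koszul sign rule. We denote by $\LL(V)$
the free Lie algebra on $V$, by $\LL^j(V)$ its part of bracket length $j$, and by
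$T(V)$ the tensor algebra. Our reference for rational homotopy theory
is~\cite{FHT}.

\begin{defin}\label{two-cone}
The complex $X$ is a {\it rational two-cone} if its minimal Lie model can be
written $(\LL(V\oplus W),\partial)$ with $\partial V=0$ and
$\partial W\subset\LL^{\geq 2}(V)$.
\end{defin}
F\'elix and Thomas~\cite{FTtwo} proved that if $\cat X\leq 2$, then $X$ has the
rational homotopy type of the cofibre of a map between wedges of spheres. Such a
cofibre has a Lie model $\LL(V\oplus W)$ with $\partial V=0$ and
$\partial W\subset\LL(V)$. Let $W'\subset W$ be a complement of the kernel of the
linear part of $\partial$. The quotient by the acyclic ideal generated by $W'$
and $\partial W'$ is a minimal model of the same shape. Therefore every $X$ with
$\cat X\leq 2$ is a rational two-cone.

Let $X$ be a rational two-cone. After moving the cycles of $W$ into $V$, we can
suppose that $\partial$ is injective on $W$. Put $R:=\partial W$. By minimality,
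$V\oplus W$ is the desuspension of the reduced homology of $X$. So $V$ and $R$
are finite dimensional, $V$ is concentrated in degrees $1,\dots,n-1$ and $R$ is
concentrated in degrees at most $n-2$. We extend the scalars to $\C$, which
changes no Hilbert series. Put
$$\g:=\LL(V)/(R),\qquad A:=U\g=T(V)/(R).$$
The composite $R\subset T^+(V)=T(V)\otimes V\rightarrow A\otimes V$ extends to a
morphism of left $A$-modules $A\otimes R\rightarrow A\otimes V$. Denote by $S$
its kernel. We have the usual exact sequence
\begin{equation}\label{resolution}
0\rightarrow S\rightarrow A\otimes R\rightarrow A\otimes V\rightarrow A
\rightarrow\C\rightarrow 0.
\end{equation}
Therefore the polynomial $\chi(t):=1-V(t)+R(t)$ satisfies
\begin{equation}\label{euler}
A(t)\chi(t)=1+S(t).
\end{equation}
The formula of Lemaire~\cite{Lemaire} and Anick~\cite[Section 3]{Anick} states
that
\begin{equation}\label{anick}
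\frac{1}{P_X(t)}=\frac{1+t}{A(t)}-t\chi(t).
\end{equation}
By~(\ref{euler}), it can be rewritten
\begin{equation}\label{anick2}
P_X(t)=\frac{A(t)}{1-tS(t)}.
\end{equation}

We will use the Poincar\'e-Birkhoff-Witt theorem in two ways. First, $A$ is free,
on the left and on the right, over the enveloping algebra of any graded Lie
subalgebra of $\g$. Second, $A(t)$ is a product over a homogeneous basis of $\g$,
in which an element of degree $j$ contributes $1+t^j$ if $j$ is odd and
$1/(1-t^j)$ if $j$ is even.

\begin{lem}\label{lowest}
Let $a$ be the lowest degree in which $V$ is not zero, and let $y\in V_a$ be
non-zero.

\noindent a) Suppose that $y^2=0$ in $A$. Then $a$ is odd, $2a\leq n-2$ and
$$S(t)\succeq t^{3a}A(t)/(1+t^a).$$

\noindent b) Suppose that $y^2\neq 0$ in $A$. Then $y$ generates a polynomial
algebra $\C[y]$ over which $A$ is free. If $S_\sigma\neq 0$ then
$S(t)\succeq t^\sigma/(1-t^a)$.
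\end{lem}
\begin{proof}
The enveloping algebra of the Lie subalgebra of $\g$ generated by $y$ is the
exterior algebra on $y$ if $a$ is odd and $[y,y]=0$. Otherwise it is $\C[y]$.

a) Since $R$ is concentrated in degrees at least $2a$, the element $y^2$ of
$T(V)$ belongs to $R$. So $2a\leq n-2$. The element $y\otimes y^2\in A\otimes R$
is mapped to $y^2\otimes y=0$. It generates a submodule of $S$ isomorphic to $Ay$
shifted by $2a$, and $Ay$ has Hilbert series $t^aA(t)/(1+t^a)$.

b) The module $S$ is contained in the free $\C[y]$-module $A\otimes R$. So it is
torsion-free over $\C[y]$.
\end{proof}

\section{Polynomials without small roots}
In this section, we give an upper bound and a lower bound which we will later
apply to the same value of a Hilbert series. The first one is the classical
inequality for a Blaschke factor. Combining such inequalities with integrality is
a familiar method in the study of Mahler measures, see~\cite{Smyth}.

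\begin{proposition}\label{inversion}
Let $d\geq 1$ and $u=2^{-1/d}$. Let $f\in\mathbb{Z}[t]$ be a polynomial of degree
at most $d$ which has no root in the open disk $\vert z\vert<u$. If $f(1)\neq 0$
then $\vert f(u^2)\vert\geq 1/2$.
\end{proposition}
\begin{proof}
For every complex root $\zeta$ of $f$,
$$\vert u^2-\zeta\vert^2-u^2\vert 1-\zeta\vert^2
=(1-u^2)(\vert\zeta\vert^2-u^2)\geq 0.$$
By taking the product over the roots, we get
$\vert f(u^2)\vert\geq u^d\vert f(1)\vert\geq 1/2$.
\end{proof}

\begin{lem}\label{three}
Let $u=2^{-1/d}$ and let $1\leq a\leq b$ with $a+b\leq d$. Then
$$\frac{1+u^{2b}}{1-u^{2a}}\geq 3.$$
\end{lem}
\begin{proof}
Put $\alpha=u^{2a}$ and $\beta=u^{2b}$. Then $\alpha\geq 1/2$ and
$\alpha\beta\geq 1/4$. So $\alpha+\beta\geq 1$ and $3\alpha+\beta\geq 2$, which
is the required inequality.
\end{proof}

\section{Free algebras on generators of small degree}
In this section, we treat the presentations which have a large metabelian
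quotient. The algebra $E$ below is the enveloping algebra of an HNN extension of
Lie algebras, a construction due to Lichtman and Shirvani~\cite{LS} and to
Wasserman~\cite{Wasserman}. That such extensions contain free subalgebras is a
known phenomenon. We need to control the degrees of the generators, so we give a
direct proof.

Let $V=\C x\oplus V'$ be a finite dimensional, positively graded vector space,
with $x$ homogeneous. Denote by $J$ the ideal of $\LL(V)$ generated by $V'$, that
is, the kernel of the projection $\LL(V)\rightarrow\LL(x)$. Whatever the parity
of $x$, the enveloping algebra of $\LL(x)$ is $\C[x]$. By Lazard elimination, $J$
is the free Lie algebra on $\bigoplus_{i\geq 0}(\operatorname{ad}x)^iV'$. In
particular $J/[J,J]$ is the free $\C[x]$-module $\C[x]\otimes V'$. A graded
subspace $R\subset J$ thus defines a morphism of graded $\C[x]$-modules
\begin{equation}\label{mu}
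\mu:\C[x]\otimes R\rightarrow J/[J,J]=\C[x]\otimes V'.
\end{equation}

\begin{proposition}\label{free}
Suppose that $V'$ and $R\subset J$ are concentrated in degrees at most $d$, and
that $2\vert x\vert\leq d$. If the cokernel of $\mu$ is infinite dimensional,
then $T(V)/(R)$ has a graded quotient which contains a free associative algebra
on two homogeneous elements of positive degrees at most $d$.
\end{proposition}
The proof rests on the following Lemma.
\begin{lem}\label{diamond}
Let $x$ and $w$ be homogeneous variables and put
$w_i:=(\operatorname{ad}x)^iw$. Let $N\geq 0$. Denote by $E$ the quotient of
$T(x,w)$ by the relations
\begin{equation}\label{commute}
[w_i,w_j]=0\quad\text{for } 0\leq i\leq j\leq N \text{ and } i<N.
\end{equation}
Then $x$ and $w_N$ generate a free associative subalgebra of $E$.
\end{lem}
\begin{proof}
The algebra $E$ is presented by the letters $x,w_0,\dots,w_N$, the
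relations~(\ref{commute}) and the relations $[x,w_i]=w_{i+1}$ for $i<N$. Order
the letters by $w_0>\dots>w_N>x$. Order the words first by length and then
lexicographically. The leading words of the relations are
$$w_ix\ \ (i<N),\qquad w_iw_j\ \ (i<j\leq N),\qquad
w_i^2\ \ (i<N,\ \vert w_i\vert\text{ odd}).$$
Every ambiguity is a word $w_iw_js$, where $i\leq j<N$ and $s$ is a letter.

If $s$ is one of the $w_l$, the two reductions only permute letters with the
Koszul sign and kill squares of odd letters. They give the same result.
If $s=x$, move $x$ to the left in both ways. As in the proof of the
Poincar\'e-Birkhoff-Witt theorem, the two results differ by a linear combination
of the graded commutators $[w_{i+1},w_j]$ and $[w_i,w_{j+1}]$. In each of them,
both indices are at most $N$ and one is less than $N$. So they reduce to zero
by~(\ref{commute}).

By Bergman's diamond lemma~\cite[Theorem 1.2]{Bergman}, the words which contain
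no leading word form a basis of $E$. All the words in $x$ and $w_N$ are among
them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{free}]
The cokernel of $\mu$ is a finitely generated graded $\C[x]$-module of infinite
dimension. So it has a free summand. Therefore there is a degree preserving
surjection
$$\varphi:\C[x]\otimes V'\twoheadrightarrow\C[x]w$$
onto a free module on one generator $w$, such that $\varphi\circ\mu=0$. The
element $w$ belongs to $\varphi(V')$. In particular $1\leq\vert w\vert\leq d$.

Define a surjective morphism of Lie algebras $\psi:\LL(V)\rightarrow\LL(x,w)$ as
follows: $\psi(x)=x$, and if $v\in V'$ is homogeneous with
$\varphi(v)=\gamma x^iw$, $\gamma\in\C$, then $\psi(v)=\gamma w_i$. Let $J_0$ be
the ideal of $\LL(x,w)$ generated by $w$. Then $\psi(J)\subset J_0$, and the
induced map $J/[J,J]\rightarrow J_0/[J_0,J_0]$ is $\varphi$. Hence
$\psi(R)\subset[J_0,J_0]$.

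Let $N$ be the largest integer such that $\vert w_N\vert\leq d$. Then
$\vert w_N\vert>d-\vert x\vert\geq d/2$. The space $[J_0,J_0]$ is spanned by the
iterated brackets $[w_{i_1},[\dots,[w_i,w_j]\dots]]$ of length at least two. If
such a bracket has degree at most $d$, then $i$ and $j$ are at most $N$ and are
not both equal to $N$. So it vanishes in the algebra $E$ of Lemma~\ref{diamond}.
Therefore $\psi$ induces a surjection $T(V)/(R)\twoheadrightarrow E$, and we take
the two elements $x$ and $w_N$.
\end{proof}

\section{The growth rate in category two}
In this section, we prove our main theorem.
\begin{theor}\label{main}
Let $X$ be a rationally hyperbolic simply-connected finite complex of dimension
at most $n$. Suppose that $X$ is a rational two-cone, for example that
$\cat X\leq 2$. Then
$$\lambda_X\geq 2^{1/(n-1)}.$$
Equality holds if and only if $X$ has the rational homotopy type of
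$S^n\vee S^n$.
\end{theor}
\begin{proof}
We keep the notations $V$, $R$, $\g$, $A$, $S$ and $\chi$ of Section 2. Put
$$d:=n-2,\qquad\tau:=2^{-1/(d+1)}.$$
We suppose that $1<\lambda_X\leq 1/\tau$. We have to show that $R=0$ and that $V$
is two dimensional and concentrated in degree $n-1$.

By~(\ref{anick2}), the series $A$ and $S$ converge on the disk
$\vert z\vert<\tau$, and $tS(t)<1$ for $0<t<\tau$. By monotone convergence,
\begin{equation}\label{Sbound}
\tau S(\tau)\leq 1.
\end{equation}
By~(\ref{euler}),
\begin{equation}\label{positive}
\chi(t)>0\quad\text{for }0<t<\tau.
\end{equation}
Since $2\tau^d>1$, the Hilbert series of a free algebra on two generators of
degrees at most $d$ has radius of convergence less than $\tau$. Hence
\begin{itemize}
\item[$(*)$] no graded quotient of $A$ contains a free associative algebra on two
homogeneous elements of positive degrees at most $d$.
\end{itemize}

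Let $v_1,\dots,v_m$ be a homogeneous basis of $V$, with degrees
$a_1\leq\dots\leq a_m$. If $m\leq 1$, then $P_X$ is one of the series $1$,
$1/(1-t^{a_1})$ and $(1+t^{a_1})/(1-t^{3a_1+1})$, and $X$ is not rationally
hyperbolic. So $m\geq 2$. Put
$$y:=v_1,\quad a:=a_1,\quad b:=a_2,\quad p:=\tau^{a+1/2}.$$
We have $\tau^a>p$ and $\tau^{3a+1}>p^3$. If $2a\leq d$, then $p^2\geq 1/2$, and
so
\begin{equation}\label{p}
p^3+p\geq\frac{3}{2\sqrt2}>1.
\end{equation}

\medskip\noindent{\it Step 1: the case $a+a_m>d$.}
No element of $R$ can involve $v_m$. So $X$ is rationally a wedge
$X'\vee S^{a_m+1}$, where $X'$ is the rational two-cone with generators
$v_1,\dots,v_{m-1}$ and relations $R$. Hence
$P_X=P_{X'}/(1-t^{a_m}P_{X'})$. As above, this gives
$\tau^{a_m}P_{X'}(\tau)\leq 1$. Therefore $P_{X'}(\tau)\leq 2$.

We apply Lemma~\ref{lowest} and~(\ref{anick2}) to $X'$. In case a), we have
$2a\leq d$, and by~(\ref{p}),
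$$P_{X'}(\tau)\geq\frac{1+\tau^a}{1-\tau^{3a+1}}>\frac{1+p}{1-p^3}>2,$$
which is impossible. So we are in case b), and $P_{X'}\succeq 1/(1-t^a)$. Since
$1/(1-\tau^a)\geq 2$, we must have $a=n-1$ and $P_{X'}=1/(1-t^{n-1})$. Thus $V$
is concentrated in degree $n-1$, $R=0$ and $m=2$, as required.

From now on, we suppose that
\begin{equation}\label{small}
a+a_m\leq d
\end{equation}
and we look for a contradiction. Notice that $2a\leq a+b\leq d$, and that $\chi$
has degree at most $d$.

\medskip\noindent{\it Step 2: $y^2\neq 0$ in $A$.}
Suppose that $y^2=0$. Put $z:=v_2$. We have $\tau^{a+b+1}\geq 1/2$, and so
$\tau^b\geq 1/(2p)$. There are three cases.

If $z^2\neq 0$ in $A$, then $A(t)/(1+t^a)\succeq 1/(1-t^b)$. By
Lemma~\ref{lowest} a),
$$\tau S(\tau)\geq\frac{p^3}{1-1/(2p)}=\frac{2p^4}{2p-1}>1.$$
Indeed, the function $2p^4-2p+1$ is increasing for $p\geq 1/\sqrt2$, and its
value at $1/\sqrt2$ is $3/2-\sqrt2>0$.

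If $z^2=0$ and $[y,z]\neq 0$ in $\g$, then $z$ is odd and $[y,z]$ is even. So
$A(t)/(1+t^a)\succeq(1+t^b)/(1-t^{a+b})$. By Lemma~\ref{lowest} a),
$$\tau S(\tau)\geq 2p^3\left(1+\frac{1}{2p}\right)=2p^3+p^2>1.$$

If $z^2=0$ and $[y,z]=0$, then $y$ and $z$ generate an exterior algebra $B$ over
which $A$ is free. So~(\ref{resolution}) is the beginning of a free resolution of
$\C$ over $B$, and $\Tor_3^B(\C,\C)$ embeds in $\C\otimes_BS$. Hence
$S(t)\succeq t^{3a}+t^{2a+b}+t^{a+2b}$ and
$$\tau S(\tau)\geq p^3+\frac p2+\frac1{4p}\geq\frac1{2\sqrt2}+\frac1{\sqrt2}>1.$$

Each case contradicts~(\ref{Sbound}).

\medskip\noindent{\it Step 3: $S$ vanishes in degrees at most $\max(d,3a)$.}
Suppose that $S_\sigma\neq 0$. By Step 2, Lemma~\ref{lowest} b)
and~(\ref{Sbound}),
$$\tau^{\sigma+1}\leq 1-\tau^a<1-p.$$
Now $1-p<1/2=\tau^{d+1}$, and $1-p<p^3<\tau^{3a+1}$ by~(\ref{p}). So $\sigma>d$
and $\sigma>3a$.

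\medskip\noindent{\it Step 4: $\chi(1)=0$.}
Put $u:=2^{-1/d}=\tau^{1+1/d}$. By Step 3 and~(\ref{Sbound}),
$$S(u)\leq(u/\tau)^{d+1}S(\tau)=\tau^{1/d}\cdot\tau S(\tau)<1,\qquad
S(u^2)\leq u^dS(u)<\frac12.$$
By~(\ref{euler}), the first inequality shows that $\chi$ has no root of modulus
at most $u$. Suppose that $\chi(1)\neq 0$. Proposition~\ref{inversion}
and~(\ref{positive}) give $\chi(u^2)\geq 1/2$. Therefore
$$A(u^2)=\frac{1+S(u^2)}{\chi(u^2)}<3.$$
On the other hand, by Step 2 the elements $y^i$ and $y^iv_2$, $i\geq 0$, are
linearly independent in $A$. So $A(t)\succeq(1+t^b)/(1-t^a)$, and $A(u^2)\geq 3$
by Lemma~\ref{three}. This contradiction proves that $\chi(1)=0$, that is,
\begin{equation}\label{deficiency}
\dim R=m-1.
\end{equation}

\medskip\noindent{\it Step 5: there is a surjection
$\g\twoheadrightarrow\LL(x)$ with $2\vert x\vert\leq d$.}
First, we have $2a_{m-1}\leq d$. Otherwise the projection of $\LL(V)$ onto
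$\LL(v_{m-1},v_m)$ would kill $R$ for degree reasons, in contradiction with
$(*)$.

Let $e$ be a degree such that $2e\leq d$ and $V_e\neq 0$. Let $x$ be a variable
of degree $e$. A non-zero linear form $\xi$ on $V_e$ defines a surjection
$\LL(V)\rightarrow\LL(x)$, which sends $v\in V_e$ to $\xi(v)x$ and the generators
of other degrees to zero. If $e$ is even, this surjection kills $R$. If $e$ is
odd, $\LL(x)$ is spanned by $x$ and $[x,x]$. So the surjection kills $R$ if and
only if $\xi$ satisfies $\dim R_{2e}$ homogeneous quadratic equations. Over $\C$,
there is a non-zero solution as soon as $\dim R_{2e}<\dim V_e$.

Suppose that the claim is false. Then every such degree $e$ is odd and satisfies
$\dim R_{2e}\geq\dim V_e$. This applies to the degrees $a_1,\dots,a_{m-1}$.
By~(\ref{deficiency}), it follows that $2a_m>d$ and that
$R(t)=\sum_{i<m}t^{2a_i}$. Hence
$$\chi(t)=1-t^{a_m}-\sum_{i<m}(t^{a_i}-t^{2a_i}).$$
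Put $r:=\dim V_a=\dim R_{2a}$. If $r\geq 4$, then at $t=2^{-1/a}<\tau$ we get
$\chi(t)<1-r/4\leq 0$, which contradicts~(\ref{positive}).

So $r\leq 3$. The bracket $V_a\otimes R_{2a}\rightarrow\LL^3(V_a)$ goes from a
space of dimension $r^2$ to a space of dimension $(r^3-r)/3<r^2$. Let
$\sum_i y_i\otimes r_i$ be a non-zero element of its kernel. In $T(V)$ we have
$\sum_i y_ir_i=\sum_i r_iy_i$, and the right hand side has image zero in
$A\otimes V$. So $\sum_i y_i\otimes r_i$ is a non-zero element of $S_{3a}$. This
contradicts Step 3, and the claim is proved.

\medskip\noindent{\it Step 6: end of the proof.}
By Step 5, we can write $V=\C x\oplus V'$, where $x$ has degree $e$ with
$2e\leq d$, and where $R$ is contained in the ideal $J$ generated by $V'$.
Consider the morphism $\mu$ of~(\ref{mu}). By Proposition~\ref{free} and $(*)$,
its cokernel $M$ is finite dimensional. By~(\ref{deficiency}), the source and the
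target of $\mu$ are free $\C[x]$-modules of the same rank. So $\mu$ is injective,
$M(t)=(V'(t)-R(t))/(1-t^e)$, and
$$\chi(t)=(1-t^e)(1-M(t)).$$
By~(\ref{positive}), $M(\tau)\leq 1$. So the part of $M$ of degrees at most $d$
has dimension at most one.

Since $R$ consists of decomposable elements, $M/xM\cong V'$. Therefore $V'$ is
spanned by a single element $v$, and $m=2$. By~(\ref{small}), the element $xv$ of
$M$ has degree at most $d$. So it is zero, $M=\C v$ and
$\chi(t)=(1-t^e)(1-t^{\vert v\vert})$. The space $R$ is spanned by the sum of
$[x,v]$ and of an element of $[J,J]$ of the same degree. For degree reasons, the
latter does not involve $x$. So the monomials $v^ix^j$ span $A$, and
$A(t)\chi(t)\leq 1$ for $0<t<\tau$. By~(\ref{euler}), $S=0$. By~(\ref{anick2}),
$P_X=1/\chi$ and $\lambda_X=1$. This is the desired contradiction.
\end{proof}

\section{Applications}
Our first application is the answer to the question of Bai, Liu, Liu and Yang.
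For $k=1$ and $n=4$, it is contained in~\cite[Theorem 1.10]{BLLY}.
\begin{cor}\label{connected}
Let $k\geq 1$ and $k+1\leq n\leq 3k+2$. Among the rationally hyperbolic
$k$-connected finite complexes of dimension at most $n$, the smallest growth rate
is $2^{1/(n-1)}$. It is attained only by the rational homotopy type of
$S^n\vee S^n$.
\end{cor}
\begin{proof}
The generators of the minimal Lie model of such a complex have degrees between
$k$ and $3k+1$. Let $V$ be the span of those of degree at most $2k$, and let $W$
be the span of the others. A bracket has degree at least $2k$, so $\partial V=0$.
A bracket of degree at most $3k$ involves only generators of degree at most $2k$,
so $\partial W\subset\LL^{\geq 2}(V)$. Therefore Theorem~\ref{main} applies.
Finally, $S^n\vee S^n$ is $k$-connected.
\end{proof}
For example, the smallest growth rate above $1$ among all the simply-connected
complexes of dimension $5$ is $2^{1/4}$.

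We now turn to coformal complexes, which can have arbitrary category. Denote by
$L:=\pi_*(\Omega X)\otimes\C$ the homotopy Lie algebra. By the Milnor-Moore
theorem, $P_X$ is the Hilbert series of $UL$. Recall that $X$ is {\it coformal}
if its Lie model is weakly equivalent to its homology. In this case,
$$H_j(X;\C)\cong\bigoplus_{i+q=j}\Tor_{i,q}^{UL}(\C,\C),$$
where $i$ is the homological degree and $q$ is the internal degree. So $UL$ has
finite global dimension, $L$ has generators of degrees at most $n-1$ and
relations of degrees at most $n-2$, and
$$Q(t):=\frac1{P_X(t)}=\sum_{i,q}(-1)^i\dim\Tor_{i,q}^{UL}(\C,\C)\,t^q$$
is an integral polynomial of degree at most $n-1$
(see~\cite[Proposition 2.3]{BLLY}). The integer $Q(1)$ is the {\it Euler
characteristic of $L$}. If the even homotopy groups of $X$ are finite, it is the
Euler characteristic of $X$.

\begin{theor}\label{coformal}
Let $X$ be a coformal, rationally hyperbolic, simply-connected finite complex of
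dimension at most $n$.

1) If $L$ has non-zero Euler characteristic, then $\lambda_X\geq 2^{1/(n-1)}$,
with equality only for the rational homotopy type of $S^n\vee S^n$.

2) In every case, $\lambda_X^{n-1}\geq 5^{1/5}$.
\end{theor}
\begin{proof}
Put $d:=n-1$. A non-zero homogeneous element $y\in L$ of odd degree satisfies
$[y,y]\neq 0$. Otherwise $UL$ would be free over the exterior algebra on $y$, and
$\C$ would have a finite free resolution over this exterior algebra.

1) Put $u:=2^{-1/d}$ and suppose that $\lambda_X\leq 1/u$. Then $Q$ has no root
in the disk $\vert z\vert<u$. By Proposition~\ref{inversion}, $P_X(u^2)\leq 2$.

Since $L$ is infinite dimensional, it has at least two minimal generators. Let
$a\leq b$ be the degrees of the first two. Then $P_X\succeq(1+t^b)/(1-t^a)$. By
Lemma~\ref{three}, we must have $a+b>d$. So a minimal relation of $L$ can only
involve the first generator $y$. It would be a multiple of $[y,y]$ with $y$ odd,
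and we have excluded this. Therefore $L$ is free and $X$ is rationally a wedge of
spheres. Theorem~\ref{main} shows that this wedge is $S^n\vee S^n$.

2) Put $r_j:=\dim L_j$. For $j$ odd, the quadratic map $L_j\rightarrow L_{2j}$,
$y\mapsto[y,y]$, has no non-trivial complex zero. So $r_{2j}\geq r_j$. Put
$e_j:=r_j-r_{j/2}$ if $j\equiv 2\bmod 4$, and $e_j:=r_j$ otherwise. The $e_j$ are
non-negative integers, and the Poincar\'e-Birkhoff-Witt theorem gives
$$Q(t)=\prod_{j\geq 1}(1-t^j)^{e_j}.$$
Write also $Q(t)=\prod_i(1-\alpha_it)$. There are at most $d$ factors, and
$\vert\alpha_i\vert\leq\lambda_X$. By comparing the logarithms, we obtain for
every $l\geq 1$,
\begin{equation}\label{newton}
le_l\leq\sum_{j\mid l}je_j=\sum_i\alpha_i^l\leq d\lambda_X^l.
\end{equation}
Since $L$ is infinite dimensional and generated in degrees at most $d$, it cannot
vanish in $d$ consecutive positive degrees. So $r_j\neq 0$ for some $j$ with
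$4d<j\leq 5d$. Then $e_l\geq 1$ for $l=j$ or for $l=j/2$. The number $s:=l/d$
lies in $[2,5]$, and~(\ref{newton}) gives
$\lambda_X^d\geq s^{1/s}\geq 5^{1/5}$.
\end{proof}

\section{Complexes of arbitrary category}
In this last section, we drop every hypothesis on $X$.
\begin{theor}\label{general}
Let $X$ be a rationally hyperbolic simply-connected finite complex of dimension
at most $n$, and let $c=\cat X$. Then
$$\lambda_X^{n-1}\geq 2^{1/(4c^2+20c+8)}\geq 2^{1/(n^2+10n+8)}.$$
\end{theor}
Denote by $(\Lambda Z,d)$ the minimal Sullivan model of $X$, so that
$\dim Z^i$ is the rank of $\pi_i(X)$. We use two known results.

The first is the mapping theorem of F\'elix and Halperin (\cite{FH}
or~\cite[Section 29]{FHT}): for every $k\geq 2$, the quotient
$(\Lambda Z^{\geq k},d)$ has category at most $c$. In particular, in this
quotient every cocycle of word length greater than $c$ is a coboundary.

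The second is Halperin's theorem on gaps (\cite{Halperin}
or~\cite[Section 33]{FHT}): if $X$ is rationally hyperbolic, then among any $n-1$
consecutive integers $i\geq 2$, there is one with $Z^i\neq 0$.

\begin{proposition}\label{window}
Let $X$ be rationally hyperbolic with $\cat X=c$, and let $0<t<1/\lambda_X$. Then
for every $k\geq 2$,
$$z_k:=\sum_{i=k}^{2k-2}\dim Z^i\,t^i\leq c^2+5c+2.$$
\end{proposition}
\begin{proof}
Since $P_X(t)$ is finite, the series $\sum_i\dim Z^i\,t^i$ converges. So the
sequence $z_k$ tends to zero and attains its maximum $K$. Fix $k$ with $z_k=K$.
We can suppose that $K>2c+1$. Put $Y:=\bigoplus_{i=k}^{2k-2}Z^i$, and denote by
$h_j$ the value at $t$ of the Hilbert series of $\Lambda^jY$.

A monomial of length $j$ in a homogeneous basis of $Y$ is annihilated by at most
$j$ elements of this basis. A monomial of length $j+1$ is the product of a
monomial and of a basis element in at most $j+1$ ways. Since $t<1$, it follows
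that $(j+1)h_{j+1}\geq(K-j)h_j$. Put $\theta:=(c+1)/(K-c)<1$. Then $h_{c+1}>0$
and
\begin{equation}\label{ratio}
h_j\leq\theta h_{j+1}\quad\text{for }0\leq j\leq c.
\end{equation}

For degree reasons, $Y$ consists of cocycles of $\Lambda Z^{\geq k}$. So
$\Lambda^{c+1}Y$ consists of coboundaries. Let
$\pi:\Lambda Z^{\geq k}\rightarrow\Lambda Y$ be the morphism of algebras which is
the identity on $Y$ and kills $Z^{\geq 2k-1}$. For $j\geq 2$, denote by
$I_j\subset\Lambda^jY$ the space of the components of word length $j$ of the
elements $\pi(dv)$, $v\in Z^{\geq k}$. A coboundary belongs to the ideal
generated by the $dv$. Therefore
\begin{equation}\label{ideal}
\Lambda^{c+1}Y=\sum_{j=2}^{c+1}I_j\cdot\Lambda^{c+1-j}Y.
\end{equation}
A generator $v$ contributes to $I_j$ only if
$jk-1\leq\vert v\vert\leq j(2k-2)-1$, and the last number is at most
$2(jk-1)-2$. So $I_j(t)\leq z_{jk-1}\leq K$. By~(\ref{ratio}) and~(\ref{ideal}),
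$$1\leq K\sum_{j\geq 2}\theta^j=\frac{K(c+1)^2}{(K-c)(K-2c-1)}.$$
Since $(K-c)(K-2c-1)\geq K(K-3c-1)$, we obtain $K\leq(c+1)^2+3c+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Put $C:=c^2+5c+2$ and $k:=2C(n-1)+1$. The interval $[k,2k-2]$ contains $2C(n-1)$
integers. By Halperin's theorem, $Z^i\neq 0$ for at least $2C$ of them. So
Proposition~\ref{window} gives $2Ct^{4C(n-1)}\leq C$ for all $0<t<1/\lambda_X$.
This is the first inequality. The second follows from $c\leq n/2$.
\end{proof}

\begin{rem}
A counterexample to Conjecture~\ref{conj} would have rational category at least
three, hence dimension at least six. If it were coformal, its homotopy Lie
algebra would have Euler characteristic zero. For a general complex, we do not
even know whether $\lambda_X^{n-1}$ is bounded below by a constant greater than
one which is independent of the category.
\end{rem}

\end{document}
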